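\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=26mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\PP{{\mathbb P}}
\def\KK{{\mathbb K}}
\def\GG{{\mathbb G}}
\def\ZZ{{\mathbb Z}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\CO{\mathcal{O}}
\def\hG{\widehat{G}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\sloppy
\title[Commutative actions on hypersurfaces]
{Commutative actions on projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

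\begin{abstract}
A commutative action on a hypersurface $X$ in $\PP^{n+1}$ is a connected
commutative group of projective transformations that preserves $X$ and has an
open orbit on it. For unipotent groups in characteristic zero, Ivan Arzhantsev
and Andrey Popovskiy described such actions by invariant forms on local
algebras. We extend their theorem to all commutative groups and all
characteristics. In characteristic different from two we show that the form
determines the algebra: a hypersurface which is not a cone carries at most one
commutative action, unless it is a quadric, a Frobenius curve $x^q=yz^{q-1}$,
or a Frobenius surface $x^qy=z^qw$. In characteristic two this fails. We also
prove that a cone of corank at least four with an additive action has
infinitely many non-equivalent ones, and that four cannot be replaced by three.
\end{abstract}
\maketitle

\section*{Introduction}

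We work over an algebraically closed field $\KK$ of arbitrary characteristic
$p\ge0$ and write $\GG_a$ and $\GG_m$ for its additive and multiplicative
groups. The letter $q$ always denotes a power $p^k$ with $k\ge0$; if $p=0$,
then $q=1$. Our subject is actions of connected commutative algebraic groups
on projective hypersurfaces with an open orbit. We call them commutative
actions, and additive actions when the group is unipotent. We aim to describe
all of them in algebraic terms and to find out how many a given hypersurface
can carry.

The earlier results quoted below are for $p=0$. Friedrich Knop and Herbert
Lange~\cite{KL} matched commutative actions on $\PP^n$ with commutative
algebras of dimension $n+1$. Brendan Hassett and Yuri Tschinkel~\cite{HT}
developed this correspondence for additive actions and local algebras. It was
applied to hypersurfaces by Elena Sharoiko~\cite{Sh}, who proved that a smooth
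quadric has a single additive action up to equivalence, and then in~\cite{ASh}.
The main theorem of Ivan Arzhantsev and Andrey Popovskiy~\cite[Theorem~2]{AP}
identifies additive actions on hypersurfaces of degree $d$ in $\PP^{n+1}$ with
irreducible invariant $d$-linear forms on local algebras of dimension $n+2$.

A hypersurface is called non-degenerate if it is not a cone. Arzhantsev and
Yulia Zaitseva~\cite[Theorems~2.30 and~2.32]{AZ} showed that an additive action
on such a hypersurface comes from a Gorenstein algebra and is unique up to
equivalence. Ivan Beldiev~\cite[Theorem~2.2]{Be} proved that on a cone an
additive action is never unique. For cubics, these uniqueness and non-uniqueness
statements go back to Ivan Bazhov~\cite{Ba}. Further results on hypersurfaces
with an additive action are contained in \cite{ABZ,AvZ,Be2,BCS}.

For groups that are not unipotent, Viktoriia Borovik, Sergey Gaifullin and
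Anton Trushin~\cite{BGT} extended the Hassett-Tschinkel correspondence and
classified commutative actions on smooth quadrics.

Here we remove from the theorem of Arzhantsev and Popovskiy both the assumption
that the group is unipotent and the assumption on the characteristic.
Commutative actions on hypersurfaces correspond to irreducible forms on
finite-dimensional algebras that satisfy a Leibniz rule (Theorem~\ref{T1}).
Our main result, Theorem~\ref{T2}, says that for $p\ne2$ the algebra can be
dropped from these data if the hypersurface $X$ is non-degenerate: there is at
most one connected commutative subgroup of $\PGL_{n+2}$ acting on $X$ with an
open orbit, unless $X$ is a quadric or one of the hypersurfaces
$$
C_q=\{x^q=yz^{q-1}\}\subseteq\PP^2,\qquad
S_q=\{x^qy=z^qw\}\subseteq\PP^3,\qquad q>1.
$$
On these exceptions we list all actions. Thus the uniqueness holds among groups
of all ranks at once, and it is uniqueness of the subgroup rather than of its
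conjugacy class. The theorem contains the uniqueness results of
\cite{Sh,AZ,BGT}. For $p>0$ the algebras involved need not be Gorenstein, and
for $p=2$ the theorem is false.

For cones, Theorem~\ref{T3} replaces Beldiev's two actions by infinitely many as
soon as the corank is at least four. This bound is optimal. We do not attempt
to list the cones of smaller corank that have finitely many actions.

Section~\ref{sec1} contains the definitions and shows that in dimension at least
two every action on a hypersurface extends to the ambient space.
Section~\ref{sec2} gives a characteristic-free form of the Hassett-Tschinkel
correspondence. Invariant forms are introduced in Section~\ref{sec3}, and their
automorphisms are studied in Section~\ref{sec4}. Sections~\ref{sec5}
and~\ref{sec6} treat non-degenerate hypersurfaces and cones.

\section{Commutative actions on hypersurfaces}
\label{sec1}

All algebraic groups are smooth. Throughout, $V$ is a vector space of dimension
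$n+2\ge3$, and a \emph{hypersurface} $X\subseteq\PP(V)=\PP^{n+1}$ is the zero
set of an irreducible form $f$ of degree $d\ge2$.

\begin{definition}
A \emph{commutative action} on $X$ is a closed connected commutative subgroup
$G\subseteq\PGL(V)$ that preserves $X$ and has an open orbit on $X$. Its
\emph{rank} is the dimension of the maximal torus of $G$. Actions of rank zero
are called \emph{additive}. Two actions $(X,G)$ and $(X',G')$ are
\emph{equivalent} if $X'=hX$ and $G'=hGh^{-1}$ for some $h\in\PGL(V)$.
\end{definition}

For $p=0$ our additive actions are those of~\cite{AP}. The following standard
argument shows that little is lost by working inside $\PGL(V)$. In contrast
to \cite[Section~1]{AP}, it does not require $X$ to be normal.

\begin{proposition}
Suppose that $n\ge2$, or that $n=1$ and $d-3\ne0$ in $\KK$. Then every action of
a connected algebraic group $G$ on $X$ extends to $\PP(V)$.
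\end{proposition}

\begin{proof}
Put $L=\CO_X(1)$ and consider the morphism $G\to\Pic^0_X$,
$g\mapsto g^*L\otimes L^{-1}$. If $n\ge2$, then $H^1(X,\CO_X)=0$ and $\Pic^0_X$
is trivial. If $n=1$, the dualizing sheaf $L^{d-3}$ is preserved by $G$, so the
image lies in the finite group of $(d-3)$-torsion points. As $G$ is connected,
the morphism is trivial in both cases. Hence $G$ acts on the complete linear
system $|L|$, which is the system of hyperplanes in $\PP(V)$.
\end{proof}

The group law on a plane cubic shows that some condition on curves is needed.

\begin{definition}
The \emph{vertex} of a form $f$ on $V$ is the subspace
$$
J=\{v\in V\,:\, f(a+tv)=f(a)\ \text{for all } a\in V,\ t\in\KK\}.
$$
Its dimension is the \emph{corank} of $X$. The hypersurface is
\emph{non-degenerate} if $J=0$.
\end{definition}

We often use the fact that $(s+t)^k=s^k+t^k$ in $\KK[s,t]$ exactly when $k$ is
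one of the numbers $q$. Consequently, a nonzero homogeneous additive polynomial
is the $q$-th power of a linear form.

\section{The Hassett-Tschinkel correspondence}
\label{sec2}

An \emph{algebra} is a finite-dimensional commutative associative $\KK$-algebra
with unit, and $R^\times$ is the group of invertible elements of an algebra $R$.
The next proposition is a version of the correspondences in \cite{KL,HT,BGT}
that avoids the exponential map.

\begin{proposition}\label{HT}
Equivalence classes of commutative actions on hypersurfaces in $\PP^{n+1}$ are
in bijection with isomorphism classes of pairs $(R,\hG)$, where $R$ is an
algebra of dimension $n+2$ and $\hG\subseteq R^\times$ is a closed connected
subgroup of codimension one that contains $\KK^\times$ and spans $R$.
\end{proposition}

\begin{proof}
Given $(X,G)$, let $\hG$ be the preimage of $G$ in $\GL(V)$. It is connected,
and its commutators lie in the finite set of scalar matrices of determinant one.
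So $\hG$ is commutative, and its linear span $R$ is an algebra. Choose $e\in V$
over a point of the open orbit. Since $X$ spans $\PP(V)$, we have $Re=V$. If
$a\in R$ and $ae=0$, then $aV=Rae=0$. Thus $a\mapsto ae$ identifies $R$ with
$V$, and the closure of $\hG$ becomes the affine cone over $X$. In particular,
$\hG$ has codimension one in $R^\times$.

Conversely, the closure of $\hG$ in $R$ is the affine cone over a hypersurface,
on which $\hG/\KK^\times$ acts by multiplication with an open orbit. The two
constructions are mutually inverse.
\end{proof}

From now on we identify $V$ with $R$. Then
\begin{equation}\label{group}
\hG=\{a\in R^\times\,:\,f(a)=0\}.
\end{equation}
An operator commuting with $\hG$ is $R$-linear, so the centralizer of $\hG$ in
$\GL(V)$ is $R^\times$.

Let $R=R_1\oplus\ldots\oplus R_r$ be the decomposition into local algebras, with
units $1_i$ and maximal ideals $\mm_i$, and put $\mm=\bigoplus\mm_i$. We write
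the components of $a\in R$ as
$$
a_i=x_i1_i+z_i,\qquad x_i\in\KK,\quad z_i\in\mm_i.
$$
The linear forms $x_1,\ldots,x_r$ are the \emph{characters} of $R$, that is, the
algebra homomorphisms $R\to\KK$. We have $R^\times=T\times(1+\mm)$, where
$T=\{\sum t_i1_i\,:\,t_i\ne0\}$ is the unique maximal torus.

\section{Invariant forms on finite-dimensional algebras}
\label{sec3}

In small characteristic a form cannot be recovered from its polarization, so we
deal with homogeneous polynomials instead of multilinear maps.

\begin{definition}
A nonzero form $f$ of degree $d$ on an algebra $R$ is \emph{invariant} if there
are monomials $P$ and $Q$ of degree $d$ in the characters of $R$ such that
\begin{equation}\label{leib}
f(ab)=P(a)f(b)+f(a)Q(b)\qquad\text{for all } a,b\in R.
\end{equation}
\end{definition}

If $P\ne Q$, interchanging $a$ and $b$ shows that $f$ is proportional to $P-Q$,
and $P-Q$ does satisfy~(\ref{leib}). We call such forms \emph{binomial}. If
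$P=Q$, then~(\ref{leib}) says that $\varphi=f/P$ is a homomorphism
$R^\times\to\GG_a$. We call such forms \emph{logarithmic}.

Any homomorphism $\varphi\colon R^\times\to\GG_a$ is trivial on $T$. Let $d_i$
be the degree of the polynomial $\varphi_i(z)=\varphi(1+z)$ on $\mm_i$, with
$d_i=0$ if $\varphi_i=0$. Then
\begin{equation}\label{sum}
\varphi(a)=\sum_{i=1}^r\varphi_i(z_i/x_i)=\sum_{i=1}^r\frac{f_i(a_i)}{x_i^{d_i}},
\end{equation}
where $f_i$ is a form of degree $d_i$ on $R_i$ with $f_i(1_i)=0$, and $x_i$ does
not divide $f_i$ if $d_i>0$. In lowest terms this fraction has denominator
$\prod x_i^{d_i}$. So for an irreducible logarithmic form we have
$P=\prod x_i^{d_i}$, and $f$ is homogeneous of degree $d_i$ in $a_i$. If
$\lambda\colon R\to\KK$ is the differential of $\varphi$ at $1$, then
$\lambda(1_i)=0$ and the derivative of $\varphi$ along $v\in R$ is
\begin{equation}\label{der}
\partial_v\varphi(a)=\lambda(a^{-1}v).
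\end{equation}

\begin{theorem}\label{T1}
In any characteristic, equivalence classes of commutative actions on
hypersurfaces of degree $d\ge2$ in $\PP^{n+1}$ are in bijection with isomorphism
classes of pairs $(R,\KK f)$, where $R$ is an algebra of dimension $n+2$ and $f$
is an irreducible invariant form of degree $d$ on $R$. The hypersurface is
$\{f=0\}$, and the group is given by~{\rm(\ref{group})}. The rank is $r-2$ for a
binomial form and $r-1$ for a logarithmic one. The action is additive if and
only if $R$ is local.
\end{theorem}

\begin{proof}
Take a pair $(R,\hG)$ as in Proposition~\ref{HT}. The quotient $R^\times/\hG$ is
isomorphic to $\GG_m$ or $\GG_a$. In the first case the quotient map is $P/Q$
for coprime monomials $P$ and $Q$, of equal degree since
$\KK^\times\subseteq\hG$; put $f=P-Q$. In the second case write the quotient map
in lowest terms as $f/P$, using~(\ref{sum}). In both cases $f$ is invariant and
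is divisible by no $x_i$. The quotient map is smooth, so $f$ generates the prime
ideal of $\hG$ in $\KK[R^\times]=\KK[R][x_1^{-1},\ldots,x_r^{-1}]$. Hence $f$ is
irreducible, and it is the equation of the hypersurface.

Conversely, let $f$ be an irreducible invariant form of degree $d\ge2$. The
set~(\ref{group}) is the kernel of $P/Q$ or of $f/P$, so it is a closed subgroup
containing $\KK^\times$. It is open in the irreducible variety $\{f=0\}$.
Therefore it is connected, has codimension one and spans $R$.

The torus $T$ maps onto $\GG_m$ under $P/Q$ and is killed by $f/P$, which gives
the rank. Finally, an irreducible binomial of degree $d\ge2$ involves at least
three variables, so the rank is zero exactly when $r=1$.
\end{proof}

Since the quotient map is smooth, $\lambda\ne0$ for every irreducible
logarithmic form. If $p$ is zero or large, $\lambda$ determines the form. For
local algebras and $p=0$ the formula below is known, see \cite[Section~2.2]{AZ}
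and compare \cite{FK} and \cite[Lemma~1]{AP}.

\begin{lemma}\label{log}
Let $p=0$ or $p>d$. The irreducible logarithmic forms of degree $d$ on $R$ are
exactly the forms
$$
x_1^{d_1}\cdots x_r^{d_r}\sum_{i=1}^r\sum_{k=1}^{d_i}
\frac{(-1)^{k-1}}{k}\,\frac{\lambda(z_i^k)}{x_i^k},
$$
where $\lambda$ is a linear form on $\mm$, $d_i\ge0$ is the least integer with
$\lambda(\mm_i^{d_i+1})=0$, and $\sum d_i=d$.
\end{lemma}

\begin{proof}
Let $f$ be irreducible and logarithmic, and $d_i=\deg\varphi_i$. By~(\ref{der}),
$\partial_w\varphi_i(z)=\sum_{k\ge0}(-1)^k\lambda(z^kw)$ for $z,w\in\mm_i$.
Euler's formula now gives the homogeneous components of $\varphi_i$ and shows
that $\lambda(\mm_i^{d_i})\ne0$ if $d_i>0$. Moreover, $\lambda(z^{d_i}w)=0$, and
polarizing in $z$ we get $\lambda(\mm_i^{d_i+1})=0$.

Conversely, the truncated logarithm identifies the group
$(1+\mm_i)/(1+\mm_i^{d_i+1})$ with the vector group $\mm_i/\mm_i^{d_i+1}$. So
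the double sum is a smooth homomorphism $R^\times\to\GG_a$ with connected
kernel, and $\deg\varphi_i=d_i$ by polarization. Its numerator is irreducible as
in the proof of Theorem~\ref{T1}.
\end{proof}

\begin{example}\label{ex}
Let $R=\KK[t]/(t^2)\oplus\KK[t]/(t^2)$ and $a_i=x_i+y_it$. The homomorphism
$y_1/x_1+(y_2/x_2)^q$ gives the logarithmic form
\begin{equation}\label{exc}
f=y_1x_2^q+x_1y_2^q.
\end{equation}
This is an action of rank one on $S_q$, or on the smooth quadric surface if
$q=1$. Next, let $R$ be local with $\mm^2=0$, and let $u,v$ be coordinates on
$\mm\cong\KK^2$. For $q>1$ the homomorphism $\varphi_1=v-u^q$ gives an additive
action on $C_q$. This curve is non-degenerate, although $R$ is not Gorenstein.
\end{example}

Note that for a non-degenerate hypersurface all $d_i$ are positive in the
logarithmic case. In the binomial case $R=\KK^{n+2}$ and every $x_i$ occurs in
exactly one of $P$ and $Q$.

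\section{Automorphisms of invariant forms}
\label{sec4}

In this section $p$ is arbitrary, $X$ is non-degenerate, and $(R,\KK f)$ is the
pair of a commutative action on $X$. Let $H$ be the identity component of the
group $\{h\in\GL(V)\,:\,f\circ h\in\KK f\}$, taken with the reduced structure.
It contains $\hG$, and its unipotent elements fix $f$. An element of $R^\times$
that preserves $X$ lies in $\hG$ by~(\ref{group}). Hence $\hG$ is its own
centralizer in $H$.

\begin{proposition}\label{bin}
If $f$ is binomial, then $\hG$ is a maximal torus of $H$. If, moreover, $d\ge3$
and $H\ne\hG$, then $X$ is projectively equivalent to $C_q$ or $S_q$.
\end{proposition}

\begin{proof}
Write $f=x^\alpha-x^\beta$. The vector $\alpha-\beta\in\ZZ^{n+2}$ is primitive
and has no zero entries. The group $\hG$ is a torus with character lattice
$\ZZ^{n+2}/\ZZ(\alpha-\beta)$, and it is maximal because it is its own
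centralizer. Let $w_i$ be the class of the basis vector $\varepsilon_i$.

Suppose $H\ne\hG$. Then a Borel subgroup containing $\hG$ is not a torus, so it
has a normal subgroup $\{u(t)\}\cong\GG_a$, see
\cite[Sections~19.3 and~21.4]{Hu}. The torus $\hG$ acts on this subgroup by a
character $\chi\ne0$. Therefore
$$
x_i\circ u(t)=x_i+\sum_{j\ne i}c_{ij}t^{k_{ij}}x_j,
$$
where $k_{ij}>0$ and $w_i-w_j=k_{ij}\chi$ whenever $c_{ij}\ne0$. Call $(i,j)$ an
\emph{arrow} if $c_{ij}\ne0$. If $(i,j)$ were the only arrow, $f$ would not
depend on $x_i$. So there are at least two arrows. For any two distinct arrows
$(i,j)$ and $(i',j')$ the vector
$$
k_{i'j'}(\varepsilon_i-\varepsilon_j)-k_{ij}(\varepsilon_{i'}-\varepsilon_{j'})
$$
is a nonzero multiple of $\alpha-\beta$. Hence any two arrows together involve
all indices, and $n\le2$.

Let $n=2$. Then there are exactly two arrows, they are disjoint, and
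$f=\pm(x_i^bx_{j'}^a-x_j^bx_{i'}^a)$ with coprime $a$ and $b$. Setting
$x_j=x_{j'}=1$ in the identity $f\circ u(1)=f$, we get
$$
(x_i+c_{ij})^b-x_i^b=(x_{i'}+c_{i'j'})^a-x_{i'}^a.
$$
Both sides are constant, so both $a$ and $b$ are among the numbers $q$. Thus
$\{a,b\}=\{1,q\}$, and $X$ is $S_q$.

Let $n=1$. We may write $f=x_2^d-x_1^{d-a}x_3^a$ with $a$ prime to $d$. The
weight $w_2$ lies strictly between $w_1$ and $w_3$. Interchanging $x_1$ and
$x_3$ if necessary, we have $i>j$ for all arrows. Setting $x_1=1$, we get
$$
(x_2+c)^d-x_2^d=(x_3+\ell)^a-x_3^a,\qquad c=c_{21},\quad \ell=c_{32}x_2+c_{31}.
$$
At least one of $c$ and $\ell$ is nonzero, and so both are. The right-hand side
does not depend on $x_3$. Hence it equals $\ell^a$, and $a$ is one of the
numbers $q$. The coefficient of $x_2$ on the left is $dc^{d-1}$. If $a>1$, this
coefficient is nonzero, while $\ell^a$ has no linear term. So $a=1$. Since
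$d\ge3$, comparing the coefficients of $x_2^{d-1}$ gives $d=0$ in $\KK$. The
left-hand side now has degree at most one and no linear term, so
$(x_2+c)^d=x_2^d+c^d$. Thus $d=q$, and $X$ is $C_q$.
\end{proof}

We turn to logarithmic forms and keep the notation of~(\ref{sum}).

\begin{lemma}\label{power}
Suppose that $f_i-cx_i^{d_i}$ is a power of a linear form for some $c\in\KK$.
Then $R_i\cong\KK[t]/(t^2)$ and $f_i=y_i^q$, where $y_i$ is a linear form with
$y_i(1_i)=0$.
\end{lemma}

\begin{proof}
Since $\varphi_i$ is not constant, there is $b\in1_i+\mm_i$ with $f_i(b)=c$. The
substitution $a_i\mapsto ba_i$ turns $f_i-cx_i^{d_i}$ into $f_i$. So
$f_i=y_i^{d_i}$ for a linear form $y_i$, and $y_i(1_i)=0$. Now $f$ depends on
$a_i$ only through $x_i$ and $y_i$, whence $\dim R_i=2$ by non-degeneracy. Then
$\mm_i^2=0$, the polynomial $\varphi_i$ is additive, and $d_i=q$.
\end{proof}

For $r\ge2$ we put $R'=R_2\oplus\ldots\oplus R_r$, write $a=a_1+a'$, and have
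\begin{equation}\label{split}
f=f_1(a_1)P'(a')+x_1^{d_1}f'(a'),\qquad
P'=\prod_{i\ge2}x_i^{d_i},\quad f'=P'\sum_{i\ge2}\frac{f_i}{x_i^{d_i}}.
\end{equation}
The forms $P'$ and $f'$ are coprime and not constant.

\begin{proposition}\label{central}
If $f$ is logarithmic and $d\ge3$, then $T$ is central in $H$.
\end{proposition}

\begin{proof}
We have $T\subseteq\hG\subseteq H$. If $T$ is not central, it has a nonzero
weight on $\Lie H$ \cite[Section~18.4]{Hu}. So $r\ge2$, and after renumbering
$\Lie H$ meets $\Hom(R',R_1)$ non-trivially. Let $\gamma(t)\in T$ multiply $R_1$
by $t$ and fix $R'$. By \cite[Proposition~2.1.8]{CGP}, the elements $h\in H$
with $\lim_{t\to0}\gamma(t)h\gamma(t)^{-1}=1$ form a smooth subgroup whose Lie
algebra is the sum of the positive weight spaces of $\gamma$ in $\Lie H$.
Consequently $H$ contains an element $1+N$ with $0\ne N\in\Hom(R',R_1)$. It
fixes $f$. With $\ell=x_1\circ N$, this means that
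\begin{equation}\label{N}
\bigl(f_1(a_1+Na')-f_1(a_1)\bigr)P'(a')+
\bigl((x_1+\ell(a'))^{d_1}-x_1^{d_1}\bigr)f'(a')=0.
\end{equation}
If $\ell=0$, the image of $N$ lies in the vertex of $f$. So $\ell\ne0$. For
$a_1=0$ we obtain
\begin{equation}\label{N0}
(f_1\circ N)\,P'+\ell^{d_1}f'=0.
\end{equation}
Thus $P'$ divides $\ell^{d_1}$. It follows that $r=2$, $f'=f_2$ and $\ell=cx_2$
with $c\ne0$.

Taking $a'=t1_2$ in~(\ref{N}), we see that $v=N1_2$ lies in the vertex $J_1$ of
$f_1$. In particular, $f_1(v)=0$. Since $x_1(v)=c$, the vector $v$ belongs to
the group $\Gamma=\{b\in R_1^\times\,:\,f_1(b)=0\}$. This group preserves
$\KK f_1$, and hence $J_1$. Therefore $\Gamma=\Gamma v\subseteq J_1$. As
$\Gamma$ has codimension one, $J_1$ is a hyperplane and $f_1$ is a power of a
linear form. By Lemma~\ref{power}, $f_1=y_1^q$, and~(\ref{N0}) becomes
$(y_1\circ N)^qx_2^{d_2}=-c^qx_2^qf_2$. Since $f_2$ is not constant and is prime
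to $x_2$, we get $d_2=q$ and $f_2=y_2^q$ for a linear form $y_2$. Then
$f=(y_1x_2+x_1y_2)^q$, which is impossible for an irreducible form of degree at
least three.
\end{proof}

\begin{proposition}\label{semi}
If $f$ is logarithmic and $d\ge3$, then either $P$ is $H$-semi-invariant, or
$(R,\KK f)$ is isomorphic to the pair~{\rm(\ref{exc})} with $q=d-1$.
\end{proposition}

\begin{proof}
Assume that $P$ is not semi-invariant. After renumbering, there is $h\in H$
such that $x_1\circ h$ is not proportional to $x_1$.

\smallskip
\emph{Case $r\ge2$.} By Proposition~\ref{central}, $h$ preserves every $R_i$.
By~(\ref{split}), $f$ is a tensor of rank two in $L_1\otimes L'$, where
$L_1=\langle f_1,x_1^{d_1}\rangle$ and $L'=\langle P',f'\rangle$. Hence $h$
preserves $L_1$ and $L'$. In particular, $(x_1\circ h)^{d_1}\in L_1$, and
Lemma~\ref{power} applies to $f_1$.

If $P'\circ h$ were proportional to $P'$, then reducing $f\circ h\in\KK f$
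modulo $L_1\otimes P'$ we would find that $(x_1\circ h)^{d_1}$ is proportional
to $x_1^{d_1}$. So $P'\circ h=\prod_{i\ge2}(x_i\circ h)^{d_i}$ is proportional
to $f'-cP'$ for some $c\in\KK$. Setting $x_2=\ldots=x_r=1$, we obtain an identity
$$
\sum_{i\ge2}\varphi_i(z_i)-c=\prod_{i\ge2}g_i(z_i).
$$
No $\varphi_i$ is constant, so no $g_i$ is constant. For $r\ge3$ the right-hand
side would contain a monomial involving both $z_2$ and $z_3$, unlike the
left-hand side. Thus $r=2$, and Lemma~\ref{power} applies to $f_2$ as well. We
get $f=y_1^{q_1}x_2^{q_2}+x_1^{q_1}y_2^{q_2}$. Since $f$ is irreducible, $q_1$
or $q_2$ equals~$1$, and this is the pair~(\ref{exc}).

\smallskip
\emph{Case $r=1$.} We show that this case does not occur. Put $x=x_1$ and
$y=x\circ h$. By~(\ref{der}),
\begin{equation}\label{df}
\partial_vf(a)=d\,x(v)\frac{f(a)}{x(a)}+x(a)^d\lambda(a^{-1}v).
\end{equation}
Let $k\ge1$ be maximal with $\lambda(\mm^k)\ne0$, and choose $s\in\mm^k$ with
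$\lambda(s)=1$. Then $\lambda(bs)=x(b)$ for all $b\in R$, so
\begin{equation}\label{s}
x(s)=0,\qquad \partial_sf=x^{d-1}.
\end{equation}
Applying $h$, we find $v\in R$ with $\partial_vf=y^{d-1}$.

Suppose that $d\,x(v)=0$ in $\KK$. Then $\lambda(a^{-1}v)=y(a)^{d-1}/x(a)^d$ on
$R^\times$. The left-hand side is a nonzero linear form composed with the
automorphism $a\mapsto a^{-1}$, so its differential vanishes nowhere. As
$d\ge3$, the differential of the right-hand side vanishes at every
$a\in R^\times$ with $y(a)=0$. Such elements exist, a contradiction.

Hence $x(v)\ne0$. The equality $\partial_v\partial_sf=\partial_s\partial_vf$
reads $(d-1)x(v)x^{d-2}=(d-1)y(s)y^{d-2}$, and it forces $d=1$ in $\KK$. This
finishes the proof for $p=0$. If $p$ divides $d-1$, then all derivatives of
$y^{d-1}$ vanish. For $w\in\mm$, formula~(\ref{df}) gives
$$
0=\partial_v\partial_wf(a)=
x(a)^d\,\lambda\Bigl(a^{-2}w\Bigl(\frac{x(v)}{x(a)}\,a-v\Bigr)\Bigr).
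$$
Taking $a=v+z$ with $z\in\mm$ and replacing $w$ by $a^2w$, we get
$\lambda(\mm^2)=0$. By~(\ref{der}), all partial derivatives of the polynomial
$\varphi_1-\lambda$ on $\mm$ are zero. So its degree $d$ is divisible by $p$,
again a contradiction.
\end{proof}

\section{Non-degenerate hypersurfaces}
\label{sec5}

The previous section recovers $P$ from $f$. The next lemma recovers the
multiplication from $f$ and $P$, and it is here that $p\ne2$ is needed. Its last
step is the classical sign argument that also appears in \cite[Lemma~2]{AP}.

\begin{lemma}\label{mult}
Let $p\ne2$ and let $X$ be non-degenerate. Suppose that two algebra structures
$ab$ and $a*b$ on $V$ have the same unit and the same characters, and that $f$
is logarithmic for both of them with the same monomial $P$. Then the two
structures coincide.
\end{lemma}

\begin{proof}
The symmetric bilinear map $\beta(a,b)=a*b-ab$ takes values in $\mm$, and
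$\beta(1,b)=0$. Products, inverses and ideals below refer to the first
structure. Let $I\subseteq\mm$ be the ideal generated by the values of $\beta$,
and assume $I\ne0$. Consider the polynomial $\psi(z)=\varphi(1+z)$ on $I$. For
$a\in R^\times$ and $z\in I$ we have $f(a+z)=f(a)+P(a)\psi(a^{-1}z)$. Since the
vertex is zero, $\psi\ne0$. The identity $\psi(z+z'+zz')=\psi(z)+\psi(z')$ shows
that the lowest homogeneous component of $\psi$ is additive. So this component
equals $\mu^q$ for a nonzero linear form $\mu$ on $I$.

For invertible $a$ and $b$ we have
$\varphi(a*b)=\varphi(a)+\varphi(b)=\varphi(ab)$, that is,
$$
\psi\bigl((ab)^{-1}\beta(a,b)\bigr)=0.
$$
Put $b=1+tv$ and expand in powers of $t$. The coefficient of $t^q$ gives
$\mu(a^{-1}\beta(a,v))=0$. Now put $a=1+tu$. The coefficient of $t^2$ gives
$\mu(u\beta(u,v))=0$ for all $u,v\in V$. Thus the trilinear form
$\mu(w\beta(u,v))$ is skew-symmetric in $(w,u)$ and symmetric in $(u,v)$. These
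two transpositions are conjugate in the symmetric group, so the form equals its
negative and is zero. The elements $w\beta(u,v)$ span $I$, whence $\mu=0$, a
contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T2}
Let $p\ne2$ and let $X\subseteq\PP^{n+1}$ be a non-degenerate hypersurface.
\begin{enumerate}
\item If $d\ge3$ and $X$ is not projectively equivalent to $C_q$ or $S_q$, then
at most one subgroup of $\PGL_{n+2}(\KK)$ is a commutative action on $X$.
\item In the remaining cases a commutative action on $X$ is determined up to
equivalence by its rank, and the ranks that occur are the following.
\end{enumerate}
\begin{center}
\begin{tabular}{c|c|c|c|c}
$X$ & conic or $C_q$ & quadric, $n=2$ & quadric, $n\ge3$ & $S_q$\\ \hline
ranks & $0,1$ & $0,1,2$ & $0$ & $1,2$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
(1) Let $G$ and $G'$ be two actions. If $f$ is binomial for one of them, say for
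$G$, then $H=\hG$ by Proposition~\ref{bin}. So $G'\subseteq G$, and the groups
are equal since both have dimension $n$.

Let $f$ be logarithmic for both actions. In this proof primes mark the objects
attached to $G'$. Using a common point of the two open orbits, we obtain two
algebra structures on $V$ with the same unit. By Proposition~\ref{central}, the
torus $T'$ commutes with $\hG$. Hence $T'\subseteq R^\times$, and so
$T'\subseteq T$. By symmetry $T=T'$. The local summands are the weight spaces of
this torus, so they are the same for both structures, and so are the degrees
$d_i$ of $f$ in $a_i$.

By Proposition~\ref{semi}, the form $P'$ is $\hG$-semi-invariant. Since $\hG$ is
connected, so is each factor $x_i'$. Thus $x_i'(ga)=x_i'(g)x_i'(a)$ for
$g\in\hG$, and by linearity $x'_i$ is a character of $R$. It vanishes on all
summands except $R_i$, so $x_i'=x_i$ and $P'=P$. By Lemma~\ref{mult} the two
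algebra structures coincide, and $G=G'$ by~(\ref{group}).

(2) Actions with a binomial form have rank $n$. They come from maximal tori of
$H$, so they are all equivalent. They exist on the conic, on the quadric
surface, on $C_q$ and on $S_q$. They do not exist on other non-degenerate
quadrics, because a quadratic binomial involves at most four variables. It
remains to consider logarithmic forms, for which $2r\le n+2$ and $r\le d$.

For $C_q$ we have $r=1$. An action exists by Example~\ref{ex}, and the argument
in (1) shows that it is unique.

The equation $x^qy-z^qw$ of $S_q$ is preserved by the group $\SL_2$ acting on
$(x,z)$ in the standard way and on $(w,y)$ through the Frobenius map. This
group has no semi-invariant linear form, so $P$ is not $H$-semi-invariant. By
Proposition~\ref{semi}, the only pair is~(\ref{exc}).

Let $X$ be a quadric. If $r=2$, then $d_1=d_2=1$, and Lemma~\ref{power} leads to
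the pair~(\ref{exc}) with $q=1$. Let $r=1$ and let $B$ be the bilinear form
$B(u,v)=\partial_uf(v)$. The construction of the vector $s$ in~(\ref{s}) works
for $d=2$ too, and gives
$$
x=B(s,\cdot),\qquad B(s,s)=B(1,1)=0,\qquad B(s,1)=1.
$$
By Witt's theorem, any two such pairs of vectors $(1,s)$ are conjugate under the
orthogonal group of $f$. So we may assume that two additive actions have the same
unit and the same character, and then they coincide by Lemma~\ref{mult}. For
existence, apply Lemma~\ref{log} to $\mm=W\oplus\KK s$, where $s\mm=0$, the
product $W\times W\to\KK s$ is a non-degenerate symmetric form, $\lambda(W)=0$
and $\lambda(s)=1$.
\end{proof}

\begin{corollary}
Let $X$ be as in Theorem~{\rm\ref{T2}\,(1)} and let $G$ be a commutative action
on $X$. Then the group of projective transformations preserving $X$ is
$G\rtimes\Aut(R,\KK f)$.
\end{corollary}

\begin{proof}
By uniqueness, $G$ is normal in this group. It acts simply transitively on its
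open orbit, so the stabilizer of $[1]$ is a complement to $G$. A linear map $h$
that fixes $1$ and normalizes $\hG$ coincides with the automorphism
$a\mapsto hah^{-1}$ of $R$. Conversely, automorphisms of $(R,\KK f)$ fix $1$ and
preserve $X$.
\end{proof}

For $p=2$, the proof of Theorem~\ref{T2}\,(1) still shows that two actions have
the same maximal torus and the same open orbit. The actions themselves may form
infinite families.

\begin{example}
Let $p=2$ and $q\ge4$. Take an alternating trilinear form $\omega$ on a space
$W$ of dimension $k\ge9$. On $\mm=W\oplus W^*\oplus\KK\oplus\KK$ put
$$
(w,\nu,y,u)\,(w',\nu',y',u')=
\bigl(0,\ \omega(w,w',\cdot),\ \nu(w')+\nu'(w),\ 0\bigr).
$$
This product is commutative. It is associative, since a triple product equals
$(0,0,\omega(w,w',w''),0)$. We get a local algebra $R_\omega=\KK\oplus\mm$.
Direct substitution shows that $\varphi_1=y+\nu(w)+u^q$ satisfies
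$\varphi_1(z+z'+zz')=\varphi_1(z)+\varphi_1(z')$. Hence the irreducible form
$$
f=x^{q-1}y+x^{q-2}\nu(w)+u^q
$$
is logarithmic on $R_\omega$ for every $\omega$. It depends on $u$, we have
$\partial f/\partial u=0$, and the other partial derivatives are linearly
independent. So the hypersurface $\{f=0\}$ is non-degenerate. The triple product
shows that $R_\omega$ determines $\omega$ up to $\GL(W)$. Since
$\binom k3>k^2$, we obtain infinitely many non-equivalent additive actions on
this hypersurface.
\end{example}

\section{Cones}
\label{sec6}

Let $X$ have corank $m\ge1$. It is a cone over a non-degenerate hypersurface
$X_0\subseteq\PP(V/J)$. The reduction procedure of \cite{AP,AZ} carries over to
our setting. If $(R,\KK f)$ is the pair of an action on $X$, then $J$ is
$\hG$-stable, so it is an ideal. By~(\ref{leib}), the monomials $P$ and $Q$ are
invariant under translations by $J$. Hence $f$ descends to an invariant form
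$f_0$ on $A=R/J$, which defines an action on $X_0$. Conversely, given such a
pair $(A,\KK f_0)$, every surjection $\pi\colon R\to A$ with $m$-dimensional
kernel defines an action on $X$, with $f=f_0\circ\pi$ and $J=\Ker\pi$.
Equivalent actions have isomorphic pairs $(R,J)$.

\begin{theorem}\label{T3}
Let $p$ be arbitrary and let $X$ be a hypersurface of corank $m$ that admits an
additive action. If $m\ge1$, then $X$ has at least two non-equivalent additive
actions. If $m\ge4$, then it has infinitely many.
\end{theorem}

\begin{proof}
Write the local algebra $A$ as $D/I$, where $D=\KK[t_1,\ldots,t_e]$, $e\ge1$,
$\nn=(t_1,\ldots,t_e)$ and $I\subseteq\nn^2$. Since $I\ne\nn I$, there is a
nonzero linear form $\xi$ on $I$ vanishing on $\nn I$.

The first assertion is proved as in~\cite{Be}. Enlarge the maximal ideals of
$A$ and of $D/\Ker\xi$ by summands of dimensions $m$ and $m-1$ with zero
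multiplication. The resulting algebras map onto $A$ with $m$-dimensional
kernels, and their embedding dimensions $e+m$ and $e+m-1$ differ.

Now let $m\ge4$. Take an $m$-dimensional space $J=\langle z_1,z_2\rangle\oplus Z$
and linearly independent vectors $w_1,w_2\in Z$. For $g\in\nn$, let $v(g)$ be the
coefficient of $t_1$ in $g$. Extend the multiplication of $D$ to $D\oplus J$ by
$$
z_1^2=w_1,\quad z_2^2=w_2,\quad z_1z_2=0,\quad
gz_1=v(g)w_2,\quad gz_2=v(g)w_1,\quad (\nn+J)Z=0.
$$
It is associative, because every triple product of elements of $\nn+J$ with a
factor in $J$ is zero. For $\tau\in\KK^\times$ the subspace
$I_\tau=\{g-\xi(g)(w_1+\tau w_2)\,:\,g\in I\}$ is an ideal, as $\xi(\nn I)=0$ and
$v(I)=0$. The local algebra $R_\tau=(D\oplus J)/I_\tau$ contains $J$ as an ideal,
and $R_\tau/J=A$. So it defines an additive action on $X$.

Let $\theta\colon(R_\tau,J)\to(R_{\tau'},J)$ be an isomorphism. The subspace $Z$
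is the annihilator of $J$ in $J$. Modulo $Z$, the only elements $z\in J$ with
$\dim zJ=1$ are the nonzero multiples of $z_1$ and $z_2$. Therefore
$$
\theta(z_i)\equiv\alpha_iz_{\sigma(i)}\pmod Z,\qquad
\theta(w_i)=\alpha_i^2w_{\sigma(i)}
$$
for a permutation $\sigma$ and some $\alpha_1,\alpha_2\in\KK^\times$. It follows
that $\theta$ respects the subspace
$$
M=\{a\in\mm\,:\,az_1\in\KK w_2,\ az_2\in\KK w_1\},
$$
which is the image of $\nn+Z$. In particular, $\theta(t_1)z_1=\kappa w_2$ and
$\theta(t_1)z_2=\kappa w_1$ with the same $\kappa\in\KK$. Applying $\theta$ to
$t_1z_1=w_2$ and $t_1z_2=w_1$, we get $\kappa\alpha_1=\alpha_2^2$ and
$\kappa\alpha_2=\alpha_1^2$. Hence $\alpha_1^3=\alpha_2^3$.

Further, $M^2$ is the image of $\nn^2$. So $M^2\cap J$ is the image of $I$, which
in $R_\tau$ is the line spanned by $w_1+\tau w_2$. Thus $\theta$ maps this line
to the line spanned by $w_1+\tau'w_2$, and
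$(\tau')^{\pm1}=\tau(\alpha_2/\alpha_1)^2$. We conclude that
$(\tau')^3=\tau^{\pm3}$, so the actions fall into infinitely many equivalence
classes.
\end{proof}

Theorems~\ref{T2} and~\ref{T3} extend the criterion of \cite{AZ,Be} to odd
characteristic.

\begin{corollary}
Let $p\ne2$. An additive action on a hypersurface is unique up to equivalence if
and only if the hypersurface is non-degenerate.
\end{corollary}

Finally, the bound $m\ge4$ in Theorem~\ref{T3} cannot be lowered.

\begin{proposition}
Let $d\ge4$, and let $p=0$ or $p>d$. There is a hypersurface of degree $d$ and
corank three on which the number of equivalence classes of additive actions is
finite and nonzero.
\end{proposition}

\begin{proof}
Put $k=d+1$ and $A=\KK[t]/(t^k)$. Let $f_0$ be the form of Lemma~\ref{log}, with
$\lambda$ the coefficient of $t^d$. Its vertex is an ideal not containing $t^d$,
so $X_0=\{f_0=0\}$ is non-degenerate. Let $X$ be the cone of corank three over
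$X_0$. By Theorem~\ref{T2}, the additive actions on $X$ are those given by
surjections $R\to A$, where $R$ is local and the kernel $J$ has dimension three.

Lift $t$ to $R$. Then $R=\langle1,t,\ldots,t^{k-1}\rangle\oplus J$, and the
action is determined by the multiplication on $J$, the operator $t$ on $J$, and
the element $t^k\in J$. We may add to $t$ an element of $J$. We may also rescale
$t$, since this preserves $\KK f_0$. Note that $\mm^3J=0$, so $t^kJ=0$. We list
the possible structures; Greek letters denote scalars.

\begin{enumerate}
\item Let $\mm J=0$. It only matters whether $t^k$ is zero.

\item Let $\mm J=\langle w\rangle$ and $t^k\notin\mm J$. In a basis $z,t^k,w$ of
$J$ the structure is given by $z^2=\alpha w$, $tz=\beta w$, $t^{k+1}=\gamma w$.

\item Let $\mm J=\langle w\rangle$ and $t^k\in\mm J$. Choose
$z_2\in J\setminus\mm J$ with $tz_2=0$. The product is a symmetric bilinear form
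on the plane $J/\mm J$, so there is a basis $z_1,z_2,w$ with either $z_1z_2=0$ or
$z_1^2=z_2^2=0$. The remaining relations are $t^k=\alpha w$ and $tz_1=\beta w$,
together with $z_1^2=\gamma w$, $z_2^2=\delta w$ in the first case and
$z_1z_2=\gamma w$ in the second.
\end{enumerate}
In all other cases $\dim\mm J=2$, so $J=Rz$ for some $z$, and $\mm=(t,z)$.
\begin{enumerate}
\setcounter{enumi}{3}
\item Let $\mm^2J=0$. Then $z,tz,z^2$ is a basis of $J$, and
$t^k=\alpha z^2+\beta tz$.

\item Let $\mm^2J\ne0$ and $z^2\notin\mm^2J$. Then $z,z^2,z^3$ is a basis of
$J$. Adding an element of $J$ to $t$, we arrange that $tz=0$, and then
$t^k=\alpha z^3$.

\item Let $\mm^2J\ne0$ and $z^2\in\mm^2J$. Then $z,tz,t^2z$ is a basis of $J$.
Multiplying $z$ by an invertible element, we get $t^k=\alpha t^jz$ with
$0\le j\le2$, and $z^2=\beta t^2z$.
\end{enumerate}
In each of the cases (2)--(6), the torus that rescales $t$ and the chosen
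vectors $z$, $z_i$, $w$ acts on the listed scalars through linearly independent
characters. This requires $k\ne1$ in (2), $k\ne2$ in (3) and (4), and $k-j\ne2$
in (6), all of which hold since $k\ge5$. So all the scalars can be made equal to
$0$ or $1$ simultaneously, and there are finitely many classes.
\end{proof}

\end{document}
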